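\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}
\usepackage{cite}
\begin{document}
\title{Share-Size Analysis of Secret Sharing on Threshold Graphs and Consecutive Access Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider perfect secret sharing for weighted threshold access structures of rank two, i.e., for threshold graphs. Morillo, Padr\'o, S\'aez and Villar bounded their optimal information rate in 1999, and its value has remained undetermined. In this paper, we characterize the whole region of achievable share sizes for every threshold graph and every chain graph. The region is described by a linear program of polynomial size. The converse holds for arbitrary schemes, and linear schemes attain it. It follows that the optimal information ratio of such a graph with $d$ levels is $\frac12\log_2 d+O(1)$, and we obtain a closed form for the optimal total share size of the half graph. Afterwards, the structure of Herranz and S\'aez, in which any $k$ consecutive participants out of $n$ recover the secret, is investigated. Its region is found exactly for $n\leq 2k$. For $n>2k$, its total share size is found to first order as $k$ grows, and its information ratio is found within a factor $2+o(1)$, and within $1+o(1)$ when $n/k$ also grows.
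\end{abstract}

\section{Introduction}
A threshold access structure can be realized with shares no longer than the secret \cite{Shamir}, whereas participants with unequal roles may need longer shares, and the optimal length is known for few families of structures. The standard tools are the entropy method \cite{CDGV} for lower bounds and decomposition \cite{BDSV,Stinson} for upper bounds. By following a growing chain of unauthorized sets, \cite{Csirmaz97} showed that some structures on $n$ participants need shares $\Omega(n/\log n)$ times longer than the secret. This was recently improved to $\Omega(n)$ in \cite{Williamson}. Most exact results concern graphs, where the minimal authorized sets are the edges. Trees are solved in \cite{CT}, a family of graphs of large girth in \cite{CL}, hypercubes in \cite{Cube}, and regular graphs designed to meet Stinson's bound in \cite{GL}. All of these graphs are sparse.

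Weighted threshold structures, which go back to \cite{Shamir}, lead to dense graphs. Those admitting shares as short as the secret are characterized in \cite{BTW}. The structures whose minimal authorized sets are pairs were studied in \cite{MPSV}, where the resulting graphs were identified and realized with an information ratio logarithmic in the number of levels. We know of no earlier lower bound for these graphs that grows with their size. A related family is considered in \cite{HS18,HS25}: the participants stand on a line, and a set is authorized if it contains $k$ consecutive ones. The optimal rate was determined there for $n-k\leq3$ and bounded in other cases. The recent work in \cite{JK} and its references sharpens the bounds for particular parameters, with an emphasis on the circular variant.

The aim of this paper is to determine the optimal share sizes of these two families. Our contributions are as follows.
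\begin{itemize}
\item For every threshold graph and every chain graph, the region of achievable share sizes is characterized exactly. In particular, the optimal information rate of every weighted threshold structure of rank two is the reciprocal of the value of an explicit linear program.
\item The optimal information ratio is shown to be $\frac12\log d+O(1)$ for a graph with $d$ levels, and the optimal total share size of the half graph is given in closed form.
\item The region of the consecutive structure is characterized exactly whenever $n\leq2k$.
\item Finally, for $n>2k$, the total share size of the consecutive structure is shown to be $(n-k)(\log k+O(\log\log k))$. The results in this last range are asymptotic, and the exact values remain open.
\end{itemize}

Section \ref{s2} describes the model. The region is stated in section \ref{s3}, its converse is proved in section \ref{s4}, and its achievability in section \ref{s5}. Section \ref{s6} evaluates it in terms of the number of levels. Section \ref{s7} treats consecutive structures, and section \ref{s8} concludes the paper.

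All logarithms are to base two. We write $[i:j]=\{i,i+1,\ldots,j\}$, $X_U=(X_v)_{v\in U}$ and $U+v=U\cup\{v\}$. The length of an interval is its number of elements.

\section{System Model}\label{s2}
An access structure $\Gamma$ on a finite set $V$ of participants is an upward closed family of nonempty subsets, called authorized. A scheme for $\Gamma$ consists of a secret $S$ and shares $(X_v)_{v\in V}$, all finite random variables, such that $H(S)>0$ and
\begin{equation*}
H(S|X_U)=0\ \ (U\in\Gamma),\qquad I(S;X_U)=0\ \ (U\notin\Gamma).
\end{equation*}
All entropies are measured in units of $H(S)$, so that $H(S)=1$. The \emph{share-size region} $\mathcal R(\Gamma)$ is the closure of the set of vectors $h\in\mathbb R^V$ for which some scheme has $H(X_v)\leq h_v$ for all $v$. The optimal information ratio and the optimal total share size are
\begin{equation*}
\sigma(\Gamma)=\min_{h\in\mathcal R(\Gamma)}\max_{v}h_v,\qquad \tau(\Gamma)=\min_{h\in\mathcal R(\Gamma)}\sum_v h_v .
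\end{equation*}
The optimal information rate is $1/\sigma$, and the optimal average information rate is $|V|/\tau$. Our constructions have uniform secrets and are measured by their numbers of field symbols. Hence the results also hold when sizes are measured by logarithms of alphabet sizes.

A graph is identified with the structure in which a set is authorized if it contains an edge. Suppose that $V=A\cup B$, where $B=\{b_1,\ldots,b_m\}$ is an independent set, and that each $a\in A$ has a \emph{level} $f(a)\in[1:m+1]$ such that
\begin{equation*}
a\mbox{ is adjacent to }b_j\iff j\geq f(a).
\end{equation*}
The graph is a \emph{chain graph} if $A$ is independent, and a \emph{threshold graph} if $A$ is a clique \cite{MP}. Every weighted threshold structure whose minimal authorized sets are pairs is a threshold graph. Indeed, let $A$ consist of the participants whose weight is at least half the threshold, and order $B$ by increasing weight.

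The \emph{number of levels} $d$ is the number of distinct values $f(a)\leq m$. The \emph{half graph} $G_m$ is the chain graph with $A=\{a_1,\ldots,a_m\}$ and $f(a_i)=i$.

\section{The share-size region of threshold and chain graphs}\label{s3}
We attach an interval $\Lambda(e)$ to each edge $e$. For $a,a'\in A$, let
\begin{equation*}
\Lambda(\{a,b_j\})=[f(a):j],\qquad \Lambda(\{a,a'\})=[\min\{f(a),f(a')\}:m+1].
\end{equation*}

\textbf{Theorem 1}. Let $G$ be a threshold graph or a chain graph. Then $h\in\mathcal R(G)$ if and only if there are numbers $z_v(t)\geq0$ ($v\in V$, $t\in[1:m+1]$) such that
\begin{align}
\sum_{t=1}^{m+1}z_v(t)&\leq h_v\quad\mbox{for every }v\in V,\label{budget}\\
\sum_{t\in\Lambda(e)}\min\{z_u(t),z_v(t)\}&\geq1\quad\mbox{for every edge }e=\{u,v\}.\label{cover}
\end{align}
Whenever the $z_v(t)$ are rational, $h$ is attained by a linear scheme over every sufficiently large finite field.

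Each minimum in (\ref{cover}) can be replaced by a new variable that is bounded above by both arguments. Therefore, $\sigma(G)$ and $\tau(G)$ are values of linear programs with $O(|V|^3)$ variables and constraints. They are rational, computable in polynomial time, and attained by linear schemes. For $G_m$, condition (\ref{cover}) is a fractional version of a two-hop labeling \cite{CHKZ} of a directed path.

\section{Proof of the converse in Theorem 1}\label{s4}
The set described by (\ref{budget}) and (\ref{cover}) is a projection of a polyhedron, and so it is closed. It therefore suffices to fix a scheme and take $h_v=H(X_v)$.

As in \cite{Csirmaz97}, we condition on a growing unauthorized set. Let
\begin{equation*}
Z_t=(S,X_{b_1},\ldots,X_{b_t})\ \ (t\in[0:m]),\qquad Z_{m+1}=(S,X_V),
\end{equation*}
and define
\begin{equation}\label{defz}
z_v(t)=I(X_v;Z_t|Z_{t-1})=H(X_v|Z_{t-1})-H(X_v|Z_t).
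\end{equation}

\subsection{Proof of $\sum_t z_v(t)\leq h_v$}
The terms in (\ref{defz}) are nonnegative, and their sum telescopes to $H(X_v|S)\leq H(X_v)$.

\subsection{Proof of $\sum_{t\in\Lambda(e)}\min\{z_u(t),z_v(t)\}\geq1$}
Two elementary lemmas are used. The first limits the effect of one additional observation on a mutual information.

\textbf{Lemma 1}. For any finite random variables $Y_1,Y_2,Z,N$,
\begin{align}
I(Y_1;Y_2|Z)-I(Y_1;Y_2|Z,N)&\leq\min\{I(Y_1;N|Z),\,I(Y_2;N|Z)\},\label{down}\\
I(Y_1;Y_2|Z,N)-I(Y_1;Y_2|Z)&\leq\min\{I(Y_1;N|Z,Y_2),\,I(Y_2;N|Z,Y_1)\}.\label{up}
\end{align}
\begin{proof}
Expanding $I(Y_1;Y_2,N|Z)$ in two orders gives
\begin{equation}\label{chain}
I(Y_1;Y_2|Z)+I(Y_1;N|Z,Y_2)=I(Y_1;N|Z)+I(Y_1;Y_2|Z,N).
\end{equation}
All four terms are nonnegative, which proves the bound by the first argument of each minimum. Exchanging $Y_1$ and $Y_2$ proves the other two bounds.
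\end{proof}

The second lemma is standard in the entropy method.

\textbf{Lemma 2}. Let $u,v\notin U$ be distinct participants.
\begin{enumerate}
\item If $U+u\notin\Gamma$, $U+v\notin\Gamma$ and $U+u+v\in\Gamma$, then $I(X_u;X_v|X_U,S)\geq1$.
\item If $U\notin\Gamma$, $U+u\in\Gamma$ and $U+v\in\Gamma$, then $I(X_u;X_v|X_U)\geq1$.
\end{enumerate}
\begin{proof}
Use (\ref{chain}) with $(Y_1,Y_2,Z,N)=(X_u,X_v,X_U,S)$. The pair
$\big(I(X_u;S|X_U,X_v),\,I(X_u;S|X_U)\big)$ equals $(1,0)$ in the first case and $(0,1)$ in the second.
\end{proof}

Now fix an edge $e=\{u,v\}$ with $\Lambda(e)=[t_0:t_1]$, and put $J(t)=I(X_u;X_v|Z_t)$. Let $U=\{b_1,\ldots,b_{t_0-1}\}$. An endpoint of $e$ in $A$ has level at least $t_0$, and an endpoint in $B$ has index $t_1\geq t_0$. Thus $u,v\notin U$, and both $U+u$ and $U+v$ are independent sets. The first part of Lemma 2 gives $J(t_0-1)\geq1$.

On the other hand, $J(t_1)=0$, because either one endpoint is $b_{t_1}$ or $t_1=m+1$. In both cases $Z_{t_1}$ contains the share of an endpoint. Since $Z_{t-1}$ is a function of $Z_t$, (\ref{down}) yields
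\begin{equation*}
1\leq J(t_0-1)-J(t_1)=\sum_{t=t_0}^{t_1}\big[J(t-1)-J(t)\big]\leq\sum_{t=t_0}^{t_1}\min\{z_u(t),z_v(t)\},
\end{equation*}
which is (\ref{cover}).

\section{On the achievability}\label{s5}
In this section, we turn any solution of (\ref{budget}) and (\ref{cover}) into a scheme. The construction is an instance of Stinson's decomposition \cite{Stinson} into complete multipartite graphs. Rounding every $z_v(t)$ up to a multiple of $1/\ell$ preserves (\ref{cover}) and increases each sum in (\ref{budget}) by at most $(m+1)/\ell$. Since $\mathcal R(G)$ is closed, we may assume that all $\ell z_v(t)$ are integers.

For each $t\in[1:m+1]$, let $A_t=\{a\in A:f(a)\leq t\}$ and $B_t=\{b_j:j\geq t\}$. We define disjoint \emph{classes} at $t$ as follows.
\begin{itemize}
\item For a chain graph, the classes are $A_t$ and $B_t$.
\item For a threshold graph, the classes are $B_t\cup(A\setminus A_t)$ and the singletons $\{a\}$ with $a\in A_t$.
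\end{itemize}
In both cases, vertices in different classes are adjacent. Moreover, if $t\in\Lambda(e)$, then the endpoints of $e$ lie in two different classes at $t$.

A \emph{layer} is a pair $(t,r)$ with $r\in[1:\ell\max_v z_v(t)]$. Over a sufficiently large finite field $\mathbb F$, choose distinct elements $\gamma_{t,r}$ for the layers and, for each $t$, distinct elements $\delta_C$ for the classes $C$ at $t$. The secret is a uniform polynomial $s$ of degree less than $\ell$. The dealer draws independent uniform $\rho_{t,r}\in\mathbb F$. For each $t$, a vertex $v$ lying in a class $C$ at $t$ receives the symbols
\begin{equation*}
\rho_{t,r}+\delta_C\,s(\gamma_{t,r}),\qquad r\in[1:\ell z_v(t)].
\end{equation*}
The secret has $\ell$ symbols, and by (\ref{budget}) the share of $v$ has at most $\ell h_v$ symbols.

The endpoints of an edge $e=\{u,v\}$ can solve for $s(\gamma_{t,r})$ whenever $t\in\Lambda(e)$ and $r\leq\ell\min\{z_u(t),z_v(t)\}$. By (\ref{cover}), they obtain at least $\ell$ evaluations and recover $s$. An independent set meets at most one class at each $t$. It therefore sees at most one distinct symbol from each layer, masked by the $\rho_{t,r}$ of that layer, and its view is independent of $s$. This completes the proof of Theorem 1.

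\section{Bounds in terms of the number of levels}\label{s6}
We now evaluate the linear program, beginning with a small example. In $G_3$, the edges $a_ib_i$ force $z_{a_1}(1),z_{b_2}(2),z_{b_3}(3)\geq1$. The edges $a_1b_2$ and $a_1b_3$ give
\begin{equation*}
z_{b_2}(1)+z_{a_1}(2)\geq1,\qquad z_{b_3}(1)+z_{b_3}(2)+z_{a_1}(3)\geq1 .
\end{equation*}
No variable is repeated, so $h_{a_1}+h_{b_2}+h_{b_3}\geq5$. The following values for $t=1,2,3$ satisfy (\ref{cover}):
\begin{align*}
z_{a_1}&=(1,\tfrac13,\tfrac13),& z_{a_2}&=(0,1,\tfrac23),& z_{a_3}&=(0,0,1),\\
z_{b_1}&=(1,0,0),& z_{b_2}&=(\tfrac23,1,0),& z_{b_3}&=(\tfrac13,\tfrac13,1).
\end{align*}
Hence $\sigma(G_3)=\frac53$.

In general, we look for a large family of edges whose constraints use disjoint variables. Sliding windows of dyadic lengths provide such a family. The count resembles the classical $n\log n$ bound for answering range queries with two stored values \cite{Yao}.

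\textbf{Lemma 3}. Let $\mathcal W$ be a family of intervals whose lengths are powers of two not exceeding $K$, and let $N_1$ of them have length one. Suppose that nonnegative numbers $\alpha_i(t),\beta_j(t)$ satisfy
\begin{equation}\label{hub}
\sum_{t=i}^{j}\min\{\alpha_i(t),\beta_j(t)\}\geq1
\end{equation}
for every $[i:j]\in\mathcal W$. Then, with undefined terms taken to be zero,
\begin{equation*}
\sum_i\sum_{t=i}^{i+K-1}\alpha_i(t)+\sum_j\sum_{t=j-K+1}^{j}\beta_j(t)\geq|\mathcal W|+N_1 .
\end{equation*}
\begin{proof}
A window $[i:i]$ gives both $\alpha_i(i)\geq1$ and $\beta_i(i)\geq1$. For a window $[i:j]$ of length $2^s$ with $s\geq1$, bound the minimum by $\beta_j(t)$ on the first half and by $\alpha_i(t)$ on the second half. The resulting inequality uses $\alpha_i(t)$ only for $t-i\in[2^{s-1}:2^s-1]$, and $\beta_j(t)$ only for $j-t\in[2^{s-1}:2^s-1]$. Thus each term determines the length and one endpoint of the window that uses it. No term is used twice, and the inequalities can be added.
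\end{proof}

For an integer $N\geq1$, define
\begin{equation*}
E(N)=(\lceil\log N\rceil+1)N-2^{\lceil\log N\rceil}.
\end{equation*}
This is the piecewise linear interpolation of the convex function $N\log N$ between consecutive powers of two. Consequently, $N\log N\leq E(N)\leq N(1+\log N)$.

\textbf{Theorem 2}. The half graph has $\tau(G_m)=E(m+1)$. Every chain graph $G$ with $d\geq1$ levels satisfies
\begin{equation}\label{ratio}
\tfrac12\log(d+1)<\sigma(G)\leq1+\tfrac12\log d .
\end{equation}
Every threshold graph with $d\geq1$ levels satisfies (\ref{ratio}) with the upper bound increased by one.
\begin{proof}
For $G_m$, apply Lemma 3 with $\alpha_i=z_{a_i}$ and $\beta_j=z_{b_j}$ to all subintervals of $[1:m]$ whose length is a power of two. With $c=\lceil\log(m+1)\rceil$, we get
\begin{equation}\label{total}
\sum_v h_v\geq m+\sum_{s=0}^{c-1}(m+1-2^s)=E(m+1).
\end{equation}

For the reverse inequality, let $p=\lceil m/2\rceil$. Set $z_{a_i}(p)=1$ for $i\leq p$ and $z_{b_j}(p)=1$ for $j\geq p$. This costs $N=m+1$ and satisfies (\ref{cover}) for the edges with $i\leq p\leq j$. The remaining edges form copies of $G_{p-1}$ and $G_{m-p}$, which are treated recursively. By induction from $E(1)=0$, the total cost is
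\begin{equation*}
N+E(\lfloor N/2\rfloor)+E(\lceil N/2\rceil)=N+cN-2^c=E(N).
\end{equation*}
Here we used that both arguments lie in $[2^{c-2},2^{c-1}]$, where $E(x)=cx-2^{c-1}$.

Next, let $G$ have levels $t_1<\cdots<t_d\leq m$. Choose one vertex of $A$ at each of these levels, together with $b_{t_1},\ldots,b_{t_d}$. A scheme for $G$ restricts to a scheme for the subgraph induced on these $2d$ vertices. This subgraph is $G_d$, possibly with $A$ made into a clique, so its constraints include those of $G_d$. By (\ref{total}),
\begin{equation*}
\sigma(G)\geq\frac{E(d+1)}{2d}>\tfrac12\log(d+1).
\end{equation*}

For the upper bound, let $w(x)=2^{-\lceil\log x\rceil}$. In $G_d$, take
\begin{equation*}
z_{a_i}(t)=w(t-i+1)\ \ (t\in[i:d]),\qquad z_{b_j}(t)=w(j-t+1)\ \ (t\in[1:j]).
\end{equation*}
For an edge whose interval has length $D$, the left side of (\ref{cover}) is $\sum_{x=1}^Dw(\max\{x,D+1-x\})$. It equals one if $D=1$. If $2^{s-1}<D\leq2^s$ with $s\geq1$, then $2^s-D$ of its terms equal $2^{1-s}$ and the other $2D-2^s$ terms equal $2^{-s}$. The sum is again one.

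Each vertex uses at most $\sum_{x=1}^dw(x)$. As a function of $d$, this sum equals $1+\frac12\log d$ at powers of two and is linear in between. By concavity, it never exceeds $1+\frac12\log d$.

For a general $G$, place these values at the positions $t_1,\ldots,t_d$. A vertex of level $t_i$ takes the values of $a_i$. A vertex $b_j$ with $t_r\leq j<t_{r+1}$, where $t_{d+1}=m+1$, takes the values of $b_r$. All other values are zero. This satisfies (\ref{cover}) for every edge between $A$ and $B$. If $A$ is a clique, we also set $z_a(m+1)=1$ for every $a\in A$.
\end{proof}

\section{Consecutive access structures}\label{s7}
In this section $V=[1:n]$, and $\Gamma_{k,n}$ consists of the sets that contain a \emph{run}, by which we mean $k$ consecutive integers. Throughout, $m=n-k\geq1$. The counterpart of (\ref{cover}) is obtained by revealing the shares from left to right. Some participants may have to be withheld to keep the revealed set unauthorized.

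For a set $T$ of withheld participants, let $U_t=[1:k+t]\setminus T$ and define
\begin{align}
\alpha_i(i)&=I(X_{k+i};X_{U_{i-1}}),\nonumber\\
\alpha_i(t)&=I(X_{k+i};X_{k+t}\,|\,X_{U_{t-1}\setminus\{k+i\}}),&& i<t\leq m,\label{ab}\\
\beta_j(t)&=I(X_j;X_{k+t}\,|\,X_{U_{t-1}\setminus\{j\}}),&& \max\{0,j-k\}<t\leq j.\nonumber
\end{align}

\textbf{Lemma 4}. Let $1\leq i\leq j\leq m$ with $j-i<k$. Let $T\subseteq[1:i-1]$ be such that $[1:j-1]\setminus T$ contains no run. Then the quantities (\ref{ab}) of any scheme for $\Gamma_{k,n}$ satisfy (\ref{hub}).
\begin{proof}
Put $q=k+i$, so that $j<q\leq k+j$. For $t\in[i:j]$, let
\begin{equation*}
J(t)=I(X_j;X_q\,|\,X_{U_t\setminus\{j,q\}}).
\end{equation*}
Then $J(i)=\beta_j(i)$, and $J(i)\leq\alpha_i(i)$ by the chain rule because $j\in U_{i-1}$. For $t>i$, (\ref{up}) with $N=X_{k+t}$ gives $J(t)-J(t-1)\leq\min\{\alpha_i(t),\beta_j(t)\}$. It remains to show that $J(j)\geq1$.

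Let $U=U_j\setminus\{j,q\}$. A run ending before $j$ meets $T$, a run ending in $[j:j+k-1]$ contains $j$, and the run ending at $j+k$ contains $q$. Therefore $U$ is unauthorized. However, $U+j$ contains $[i:i+k-1]$, and $U+q$ contains $[j+1:j+k]$. The second part of Lemma 2 gives $J(j)\geq1$.
\end{proof}

The analysis is divided according to whether a participant can appear both as some $j$ and as some $k+i$.

\subsection{$n\leq2k$}
Here the participants $[m+1:k]$ belong to every run. We call them the core.

\textbf{Theorem 3}. Let $k<n\leq2k$, and identify participant $k+i$ with $a_i$ and participant $j$ with $b_j$ for $i,j\in[1:m]$. Then $h\in\mathcal R(\Gamma_{k,n})$ if and only if $h_x\geq1$ on the core and the remaining coordinates form a point of $\mathcal R(G_m)$. In particular,
\begin{equation*}
\sigma(\Gamma_{k,n})=\sigma(G_{n-k}),\qquad \tau(\Gamma_{k,n})=E(n-k+1)+2k-n .
\end{equation*}
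\begin{proof}
For the converse, a core participant $x$ has $H(X_x)\geq I(X_x;S|X_{[1:k]\setminus\{x\}})=1$. Since $m\leq k$, Lemma 4 applies with $T=\emptyset$ to every $[i:j]\subseteq[1:m]$. The chain rule gives $\sum_t\alpha_i(t)\leq H(X_{k+i})$ and $\sum_t\beta_j(t)\leq H(X_j)$. Thus $z_{a_i}=\alpha_i$ and $z_{b_j}=\beta_j$, extended by zeros, satisfy (\ref{budget}) and (\ref{cover}) for $G_m$.

For the achievability, we dualize the scheme of section \ref{s5} in the sense of \cite{JM}. Take a solution for $G_m$ with all $\ell z_v(t)$ integers. For each layer $(t,r)$ with $t\leq m$, let
\begin{equation*}
L_{t,r}=\{j\in[t:m]:r\leq\ell z_{b_j}(t)\},\qquad R_{t,r}=\{k+i:i\in[1:t],\ r\leq\ell z_{a_i}(t)\}.
\end{equation*}
Layers in which either set is empty are discarded.

\textbf{Step 1}: For each remaining layer, draw an independent uniform $c_{t,r}\in\mathbb F$. Split it into uniformly random additive parts among $L_{t,r}$, and independently split it again among $R_{t,r}$.

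\textbf{Step 2}: Give each core participant $x$ an independent uniform vector $y_x\in\mathbb F^\ell$.

\textbf{Step 3}: Define the secret as
\begin{equation*}
S=\sum_{(t,r)}c_{t,r}\,(1,\gamma_{t,r},\ldots,\gamma_{t,r}^{\ell-1})+\sum_xy_x .
\end{equation*}

The share lengths are as required by (\ref{budget}). A run $[p+1:p+k]$ contains the core. It also contains $R_{t,r}$ if $t\leq p$, and $L_{t,r}$ if $t>p$. Hence it recovers $S$.

Let $U$ be unauthorized. If $U$ misses a core participant $x$, then $y_x$ makes $S$ uniform given $X_U$. Otherwise, $U$ misses an element of $[1:m]$, and we let $j$ be the largest one. Since $U$ does not contain $[j+1:j+k]$, it also misses some $k+i$ with $i\leq j$. By (\ref{cover}), at least $\ell$ layers have both $j\in L_{t,r}$ and $k+i\in R_{t,r}$. In these layers, $U$ lacks a part of each splitting. Their values $c_{t,r}$ are therefore jointly uniform given $X_U$ and all other terms of $S$. Any $\ell$ of the Vandermonde vectors span $\mathbb F^\ell$, so $S$ is uniform given $X_U$. Taking $U=\emptyset$ shows that $S$ itself is uniform.
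\end{proof}

\subsection{$n>2k$}
Most participants may now play both roles, and we show that the two costs essentially add up.

\textbf{Theorem 4}. For $k\geq4$ and $n>2k$,
\begin{align}
(n-k)(\log k-\log\log k-4)\leq\tau(\Gamma_{k,n})&\leq(n-k+1)(1+\log(k+1))+k,\label{longtotal}\\
\max\Big\{\tfrac12\log(k+1),\ \frac{\tau(\Gamma_{k,n})}{n}\Big\}\leq\sigma(\Gamma_{k,n})&\leq2+\log k.\label{longmax}
\end{align}
\begin{proof}
We start with the upper bounds. Partition the $m+1$ runs into consecutive groups of $k+1$ runs, except that the last group may be smaller. A group of $N$ runs defines a copy of $\Gamma_{k,k+N-1}$. By Theorems 2 and 3, it can be realized with total size $E(N)+k+1-N$, or with largest share at most $1+\frac12\log k$. For $N=1$, additive sharing gives the same bounds. Share the same secret independently in every group, using a common $\ell$ and a common field. Summing over the groups proves the upper bound in (\ref{longtotal}). Each participant lies in at most $k$ consecutive runs, and hence in at most two groups. This proves the upper bound in (\ref{longmax}).

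The lower bound in (\ref{longmax}) follows by restricting a scheme to the first $2k$ participants, and from $\tau\leq n\sigma$.

For the lower bound in (\ref{longtotal}), fix a scheme and let $\Theta=\sum_xH(X_x)$. Choose a residue class $T^*\subseteq[1:n]$ modulo $k$ such that
\begin{equation}\label{cheap}
\sum_{\theta\in T^*}H(X_\theta)\leq\Theta/k,
\end{equation}
and write $T_x=T^*\cap[1:x-1]$. Let $c=\lfloor\log(k/\log k)\rfloor$ and $K=2^c$, so that $K\leq k/\log k\leq k/2$. For $i,j\in[1:m]$, define $\alpha_i$ by (\ref{ab}) with $T=T_i$, and define $\beta_j$ by (\ref{ab}) with $T=T_j$.

Let $\mathcal W$ consist of the intervals $[i:j]\subseteq[1:m]$ that avoid $T^*$ and have length $1,2,4,\ldots$ or $K$. Each of them has $T_i=T_j$, and every run meets $T^*$. So Lemma 4 gives (\ref{hub}) on $\mathcal W$. Since $|T^*\cap[1:m]|\leq m/k+1$, at least $m-D(m/k+2)$ intervals of length $D$ avoid $T^*$. The allowed lengths sum to less than $2K\leq k$, and therefore $|\mathcal W|\geq cm-2k$. Lemma 3 gives
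\begin{equation}\label{PQ}
\sum_{i=1}^mP_i+\sum_{j=1}^mQ_j\geq cm-2k,\qquad P_i=\sum_{t=i}^{i+K-1}\alpha_i(t),\quad Q_j=\sum_{t=j-K+1}^{j}\beta_j(t),
\end{equation}
where only $t\in[1:m]$ is included in the sums.

By the chain rule, $P_i\leq H(X_{k+i})$ and $Q_j\leq H(X_j)$. Only a participant $x\in[k+1:m]$ contributes two terms to (\ref{PQ}), namely $P_{x-k}$ and $Q_x$. For such an $x$, let $\theta=\theta(x)$ be the unique element of $T^*\cap[x-k:x-1]$, so that $T_x=T_{x-k}+\theta$. Put
\begin{equation*}
Y_x=X_{[1:x+K-1]\setminus(T_x+x)},\qquad \varepsilon_x=I(X_x;X_\theta|Y_x).
\end{equation*}
Then
\begin{align*}
P_{x-k}&=I(X_x;Y_x,X_\theta)=I(X_x;Y_x)+\varepsilon_x,\\
Q_x&\leq H\big(X_x\,|\,X_{[1:x+k-K]\setminus(T_x+x)}\big)\leq H(X_x|Y_x),
\end{align*}
where the last step uses $2K\leq k$. Hence $P_{x-k}+Q_x\leq H(X_x)+\varepsilon_x$, and (\ref{PQ}) becomes
\begin{equation}\label{almost}
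cm-2k\leq\Theta+\sum_{x=k+1}^m\varepsilon_x .
\end{equation}

It remains to bound the overlaps $\varepsilon_x$. For $\theta\in T^*$ and $y>\theta$, let
\begin{equation*}
\eta_\theta(y)=I\big(X_y;X_\theta\,|\,X_{[1:y-1]\setminus T_{\theta+1}}\big).
\end{equation*}
The chain rule gives $\sum_{y>\theta}\eta_\theta(y)\leq H(X_\theta)$. If $\theta(x)=\theta$, then $T_x=T_{\theta+1}$, and so
\begin{equation*}
\varepsilon_x\leq I\big(X_{[x:x+K-1]};X_\theta\,|\,X_{[1:x-1]\setminus T_x}\big)=\sum_{y=x}^{x+K-1}\eta_\theta(y).
\end{equation*}
Each $\eta_\theta(y)$ occurs for at most $K$ values of $x$. With (\ref{cheap}), this gives $\sum_x\varepsilon_x\leq K\Theta/k\leq\Theta/\log k$. Substituting in (\ref{almost}), and using $c\leq\log k$ and $k<m$, we obtain
\begin{equation*}
\Theta\geq cm\Big(1-\frac1{\log k}\Big)-2k\geq(c-3)m\geq(\log k-\log\log k-4)\,m .\qedhere
\end{equation*}
\end{proof}

Theorems 2, 3 and 4 show that $\sigma(\Gamma_{k,n})$ has order $\log\min\{k,n-k\}$ as this minimum grows. The leading constant is $\frac12$ when $n\leq2k$, and it is $1$ when $n/k\to\infty$.

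\section{Conclusion}\label{s8}
The share-size region was characterized for all threshold graphs and chain graphs, which determines the optimal information rate of every weighted threshold structure of rank two. On these graphs, Shannon inequalities and linear decompositions meet exactly, and the information ratio is $\frac12\log d+O(1)$ for $d$ levels. The same linear program gives the region of the consecutive structure for $n\leq2k$. For longer lines, the total share size was determined to first order. The exact values for $n>2k$ remain open, as does the leading constant of the largest share when $n/k$ tends to a finite limit greater than two.

\end{document}
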